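\documentclass[amsmath,amssymb,onecolumn]{revtex4-1}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\ave}[1]{\left\langle #1 \right\rangle}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{result}{Result}

\begin{document}

\title{Nonequilibrium statistical field theory for classical particles:\\
Accuracy and lifetime of the truncated BBGKY hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Viermann \emph{et al.} showed that canonical perturbation theory in the field theory of Mazenko and Das reproduces the Bogoliubov-Born-Green-Kirkwood-Yvon (BBGKY) hierarchy and closes it at a level set by the perturbative order. We bound the error of this closure and determine how long it remains usable. For a cloud of $N$ initially independent particles in three dimensions, with an analytic initial distribution and an analytic short-range potential of strength $g/N$, we prove that the first $n$ terms reproduce few-particle analytic observables up to $[C|g|(1+n(1+t)^2/N)]^n$, for all $n$, $N$ and times $t$. At weak coupling, a suitable order achieves an error of $\exp\{-cN/(|g|(1+t)^2)\}$. Softened gravity is covered at the cost of a logarithm. The method also justifies Bogoliubov's expansion in $1/N$ to all orders for $t\ll\sqrt N$, with a factorial remainder. For a Gaussian cloud we prove that the time scale $N^{1/2}$ cannot be replaced by any larger power of $N$. The obstruction comes from slow pairs of particles.
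\end{abstract}

\maketitle

\section{Introduction}

In the field theory of classical particles set up by Mazenko and Das \cite{Mazenko,DasMazenko}, an ensemble is described by a generating functional for its free trajectories, and interactions are added in a perturbation series. Viermann, Fabis, Kozlikin, Lilow and Bartelmann \cite{Viermann} compared this series with conventional kinetic theory. They found that its terms obey the BBGKY hierarchy, and that each step up the hierarchy lowers the perturbative order by one. A calculation of order $n$ therefore needs no correlator beyond $n+1$ points. Later work on what is now called kinetic field theory has developed this connection and organised the higher orders in diagrams \cite{Review,Heisenberg,Daus}. The criterion says where the hierarchy ends. It does not say how large an error is made there, or for how long that error stays small. These are the questions of the present paper.

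Conventionally, the hierarchy is closed by neglecting high correlations, which amounts to an expansion in $1/N$ about the Vlasov equation. The leading order was justified in \cite{BraunHepp,Dobrushin}. The rigorous result closest to ours is due to Duerinckx \cite{Duerinckx}. For smooth forces on a torus, he bounds the $(m+1)$-particle correlation by $C_m\e^{C_mt}N^{-m}$ in a negative Sobolev norm. This justifies truncation at any fixed order for $t\ll\log N$, and he singles out longer times as an open problem. Recent work admits much rougher forces on fixed time intervals \cite{KhouryJabin,Nguyen}. Expansions to all orders are known for quantum and stochastic models \cite{PaulPulvirenti,CST}, and can be uniform in time in the presence of noise \cite{Bernou}. Without noise, times polynomial in $N$ have been reached for the persistence of stable stationary states \cite{Caglioti} and for the first correction felt by a tagged particle in a thermal bath \cite{DSR}.

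We treat a deterministic system far from equilibrium, a cloud expanding into empty space, and control the truncation at every order up to times of order $\sqrt N$. We obtain three results: an error bound for the series of \cite{Viermann} that is explicit in the order, the particle number and the time; a corresponding bound for the $1/N$ expansion; and a proof that the exponent $1/2$ is optimal. To our knowledge, no such bounds were available on this time scale.

The difficulty is that a coupling $g$ displaces a trajectory by an amount of order $gt$. The expansion of an individual trajectory is thus useless at late times, and only the ensemble average is well behaved. The exact hierarchy, on the other hand, cannot be estimated directly, because it loses a derivative at each level. We therefore introduce a second parameter $\zeta$, which interpolates between a continuous fluid and the particles. The remainder in $\zeta$ is estimated on trajectories, and the expansion in $g$ is estimated on averages, at fixed order in $\zeta$.

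Several of the tools are borrowed. Expansion along the segment from a distribution to its empirical measure goes back to von Mises \cite{Mises} and is used for mean-field systems in \cite{CST}. Analytic norms for mean-field hierarchies, and optimal truncation in this context, appear in \cite{GMP,FGS}. Time-dependent analytic norms are central to \cite{MouhotVillani}. The use of dispersion at weak coupling follows \cite{BardosDegond}, and particles are compared with independent mean-field trajectories as in \cite{LazaroviciPickl}.

We first fix the notation and work through an example that shows where the time scale comes from. We then collect estimates for the free theory and turn to the interacting one. The results are stated in Secs.~\ref{sec:trunc} to \ref{sec:break}.

\section{Non-equilibrium statistical field theory}

\subsection{Ensemble of classical particles}

We consider $N$ particles of unit mass in $\mathbb R^3$ with the Hamiltonian
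\begin{equation}
H=\sum_j\frac{p_j^2}{2}+\frac gN\sum_{i<j}v(q_i-q_j)\;,
\end{equation}
where $g\ne0$ is real and $v$ is real and even. The force $F=-\nabla v$ then satisfies $F(0)=0$. The initial phase space points $z_1,\dots,z_N$ are independent, with a common probability density $f_0$. Angular brackets denote the average over them.

Define the weights
\begin{equation}
W(q)=(1+q^2)^{-\gamma/2}\;,\qquad w(q,p)=(1+q^2)^{-2}(1+p^2)^{-2}\;.
\end{equation}
Our standing assumption is that there are $0<a\le1/2$, $A>0$ and $2\le\gamma<3$ such that $F$ and $f_0$ extend holomorphically to the strips in which every component has imaginary part of modulus less than $a$, and that there
\begin{equation}\label{assumption}
|F(\xi)|\le A\,W(\Re\xi)\;,\qquad |f_0(z)|\le A\,w(\Re z)\;.
\end{equation}
We call $\gamma>2$ the short-range case. It includes all faster decays, such as that of a Gaussian potential. Softened gravity, $v=-(1+q^2)^{-1/2}$, has $\gamma=2$.

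Throughout, $C$ and $c$ are large and small positive constants that depend only on $a$, $A$ and $\gamma$, and may change from line to line. Any further dependence is shown by a subscript. Cauchy's inequality gives, at real arguments and for every multi-index $\alpha$,
\begin{equation}\label{cauchy}
|\partial^\alpha F|\le C\alpha!\,(2/a)^{|\alpha|}\,W\;,\qquad
|\partial^\alpha f_0|\le C\alpha!\,(2/a)^{|\alpha|}\,w\;.
\end{equation}
For real $q$ and complex $y,y'$ of modulus at most $a/2$, it also gives
\begin{equation}\label{lipschitz}
|F(q+y)-F(q+y')|\le C\,W(q)\,|y-y'|\;.
\end{equation}
We write $t\ge0$ for the time of observation and $\tau\in[0,t]$ for intermediate times, and set
\begin{equation}
T=1+t\;,\qquad
\vartheta=\begin{cases}1&\text{if }\gamma>2\;,\\ \log(\e+t)&\text{if }\gamma=2\;.\end{cases}
\end{equation}
Then $\int_0^t(1+\tau)^{1-\gamma}\d\tau\le C\vartheta$.

\subsection{Collective fields}

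Let $f_s(t)$ be the probability density of $s\le N$ given particles. Up to the factor $N!/(N-s)!$, it is the $s$-point correlator of the phase space density with distinct particle indices. We study the expectation values $\ave\varphi=\int\varphi\,f_s(t)$.

The observable $\varphi$ is assumed to be holomorphic and bounded on the domain where all components satisfy $|\Im q_j|<a$ and $|\Im p_j|<a/T$. Its supremum there is denoted by $\norm\varphi$. Plane waves belong to this class, and hence so do the Fourier-space correlators computed in the field theory.

\subsection{Turning on interactions}

The interacting generating functional is obtained by applying $\exp(\ii\hat S_{\mathrm I})$ to the free one, where the interaction operator $\hat S_{\mathrm I}$ is proportional to $g$. Expanding the exponential yields terms $f_s^{(n)}\propto g^n$. In our normalisation, the hierarchy found for them in \cite{Viermann} reads
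\begin{align}\label{bbgky}
\Big(\partial_\tau+\sum_{i\le s}p_i\cdot\nabla_{q_i}\Big)f_s^{(n)}
=&-\frac gN\sum_{i,j\le s}F(q_i-q_j)\cdot\nabla_{p_i}f_s^{(n-1)}\nonumber\\
&-g\Big(1-\frac sN\Big)\sum_{i\le s}\int F(q_i-q')\cdot\nabla_{p_i}f_{s+1}^{(n-1)}\,\d q'\d p'\;.
\end{align}
Here $f_s^{(0)}$ is the freely streaming product of $s$ factors $f_0$, and all higher terms vanish initially. We may take (\ref{bbgky}) as the definition of the series. The quantity to be estimated is the truncation error
\begin{equation}
R_n=\ave\varphi-\sum_{m<n}\ave\varphi^{(m)}\;,\qquad \ave\varphi^{(m)}=\int\varphi\,f_s^{(m)}(t)\;.
\end{equation}
A calculation up to order $n$ has the error $R_{n+1}$.

\section{Example calculation: a slow pair}\label{sec:example}

We use the model of the example in \cite{Viermann},
\begin{equation}\label{gauss}
f_0=(2\pi)^{-3}\e^{-(q^2+p^2)/2}\;,\qquad v(q)=-\e^{-q^2/2}\;,
\end{equation}
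and the observable $\varphi=\psi(q_1-q_2)$ with $\psi=v^2$. In this section only, we discard all particles except the first two, and keep their coupling $g/N$.

Let $y(\theta)$ be their separation at time $\theta t$, with $t>0$. It obeys
\begin{equation}
y''=\lambda F(y)\;,\qquad y(0)=x\;,\qquad y'(0)=u\;,\qquad \lambda=\frac{2gt^2}{N}\;,
\end{equation}
where $u/t$ is the initial relative velocity. Therefore
\begin{equation}\label{pair}
\ave\varphi_{\text{pair}}=t^{-3}G_t(\lambda)\;,\qquad
G_t(\lambda)=\int\frac{\d x\,\d u}{(4\pi)^3}\,\e^{-x^2/4-u^2/(4t^2)}\,\psi(y(1))\;.
\end{equation}
Every real $\lambda$ has a complex neighbourhood, independent of $x$ and $u$, in which $y(1)$ is holomorphic and $y(1)-x-u$ is uniformly bounded. This follows from Gronwall's inequality, since $F$ is bounded and Lipschitz in a strip. In that neighbourhood $|\psi(y(1))|$ is at most a constant times $\e^{-|x+u|^2/2}$. By dominated convergence, $G_t$ tends uniformly to a holomorphic limit $G$ as $t\to\infty$. Thus $G$ is analytic on the whole real axis, and the Taylor coefficients of $G_t$ at zero converge to the coefficients $c_m$ of $G$.

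We now determine the growth of $G$ for $\lambda\to+\infty$. If $|x|\le1$ and $u^2\le\lambda/2$, conservation of energy gives
\[
v(y(1))\le\tfrac14-\e^{-1/2}<-\tfrac13\;.
\]
The pair is bound and $\psi(y(1))\ge1/9$. These initial conditions contribute at least $c\lambda^{3/2}$ to $G$.

For the upper bound, the region $|u|\le K\sqrt\lambda$ contributes at most $C_K\lambda^{3/2}$. Outside it, put $\hat u=u/|u|$. As long as $y'\cdot\hat u\ge|u|/2$, we have
\[
|y'-u|\le\frac{2\lambda}{|u|}\int_{\mathbb R}\,\sup_{q\cdot\hat u=r}|F(q)|\,\d r\le\frac{C|u|}{K^2}\;.
\]
For a sufficiently large constant $K$, the inequality $y'\cdot\hat u\ge|u|/2$ therefore persists up to $\theta=1$. Hence $|y(1)|\ge|u|/2-|x|$, and the outer region contributes at most $C$. Altogether,
\begin{equation}
c\,\lambda^{3/2}\le G(\lambda)\le C\lambda^{3/2}\qquad(\lambda\ge1)\;.
\end{equation}
No polynomial grows in this way. Since $G$ is analytic on the real axis, \emph{infinitely many $c_m$ are non-zero}.

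The expansion parameter of a pair that stays together is thus $gt^2/N$, which reaches unity at $t\sim\sqrt{N/|g|}$. We shall see that the other particles neither shorten this time scale at weak coupling nor remove the obstruction.

\section{Free theory and dispersion}

\subsection{Dilution of the cloud}

Under free streaming, $x=q-\tau p$ is constant. The decay of the density and of the mean force is expressed by
\begin{equation}\label{dispersion}
\int w(q-\tau p,p)\,\d p\le\frac{C}{(1+\tau)^3}\;,\qquad
\int W(q-x-\tau p)\,w(x,p)\,\d x\,\d p\le\frac{C}{(1+\tau)^\gamma}\;,
\end{equation}
uniformly in $q$. Both are immediate for $\tau\le1$. For $\tau\ge1$, the first follows by substituting $q-\tau p$ for $p$. For the second, use $W(\tau p_0-\tau p)\le\tau^{-\gamma}|p-p_0|^{-\gamma}$ and note that $\int|p-p_0|^{-\gamma}(1+p^2)^{-2}\d p$ is bounded in $p_0$ because $\gamma<3$.

\subsection{Norms adapted to free streaming}

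For a function $h$ of any number of points $(x_i,p_i)$, define
\begin{equation}\label{normdef}
\norm h_{\sigma,\tau}=\sum_{\alpha,\beta}
\frac{\sigma^{|\alpha|+|\beta|}}{\alpha!\,\beta!\,(1+\tau)^{|\beta|}}\;
\sup\frac{|\partial_x^\alpha\partial_p^\beta h|}{\prod_iw(x_i,p_i)}\;,
\qquad0\le\sigma\le\sigma_0:=\frac a{16}\;.
\end{equation}
The multi-indices run over all components of all points. We need three properties of this norm.

First, it does not increase with $\tau$, and (\ref{cauchy}) gives $\|f_0^{\otimes n}\|_{\sigma_0,0}\le C^n$.

Second, let $D_i=\nabla_{p_i}-\tau\nabla_{x_i}$, which is the momentum gradient at fixed position. Differentiating (\ref{normdef}) with respect to $\sigma$ produces each first derivative of $h$ exactly once. With the components of $D_i$ included in the sum, convexity in $\sigma$ then gives
\begin{equation}\label{loss}
\sum_i\norm{D_ih}_{\sigma,\tau}\le(1+\tau)\,\partial_\sigma\norm h_{\sigma,\tau}
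\le\frac{1+\tau}{\delta}\,\norm h_{\sigma+\delta,\tau}\;.
\end{equation}
It is essential that no factor counting the particles appears here.

Third, multiplication by a component of $F(q_i-q_j)$, where $q_i=x_i+\tau p_i$, increases the norm by at most a factor $C$. Indeed, this function depends on four vectors, and each momentum derivative produces a factor $\tau$ that is absorbed by the weight $(1+\tau)^{-1}$. By Leibniz's rule and (\ref{cauchy}), the norm increases by at most $C\sum_{\alpha\in\mathbb N_0^3}(8\sigma_0/a)^{|\alpha|}$. Every term in this estimate also carries the pointwise factor $W(q_i-q_j)$.

\section{Interacting theory and the BBGKY hierarchy}

\subsection{Interpolating ensemble}

Let $\mu=N^{-1}\sum_j\delta_{z_j}$ be the initial empirical measure, and put
\begin{equation}
\mu_\zeta=f_0+\zeta(\mu-f_0)\;.
\end{equation}
For every initial point $z$, define a trajectory $X=(Q,\dot Q)$ by
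\begin{equation}\label{flow}
\ddot Q(\tau,z)=g\int F\big(Q(\tau,z)-Q(\tau,z')\big)\,\mu_\zeta(\d z')\;,\qquad X(0,z)=z\;.
\end{equation}
At $\zeta=1$, the $X(\tau,z_j)$ are the true particle trajectories. At $\zeta=0$ we obtain the characteristics $\bar X=(\bar Q,\dot{\bar Q})$ of the Vlasov equation.

The force is bounded and Lipschitz in a strip, and $\mu_\zeta$ has total variation at most $1+2|\zeta|$. Picard iteration therefore gives a unique global solution for real $(g,\zeta)$. For fixed $t$, Gronwall's inequality extends it holomorphically to a complex neighbourhood of each real $(g,\zeta)$, uniformly in $z$ and in the $z_j$. In particular, near $\zeta=0$ we can expand
\begin{equation}\label{Phi}
\Phi(\zeta):=\varphi\big(X(t,z_1),\dots,X(t,z_s)\big)=\sum_{k\ge0}\Phi_k\,\zeta^k\;,
\end{equation}
and each $\ave{\Phi_k}$ is analytic in $g$ on the whole real axis. The desired expectation value is $\ave\varphi=\ave{\Phi(1)}$.

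Next we derive the hierarchy of this ensemble. Follow $r$ particles together with $l$ tracers. A tracer is an additional independent sample of $f_0$ that moves according to (\ref{flow}) but is not part of $\mu$. Let $h_{r,l}(\tau)$ be the joint law of these $r+l$ points in the variables $(x,p)$.

The force on any one of them has three parts. The $r$ particles being followed act with weight $\zeta\nu$ each, where $\nu=1/N$. The other particles are exchangeable and act with total weight $\zeta(1-r\nu)$. The fluid acts with weight $1-\zeta$ and can be represented by one more tracer. In the weak sense, therefore,
\begin{equation}\label{hier}
\partial_\tau h_{r,l}=g\big[\zeta\nu\,\mathcal I\,h_{r,l}+\zeta(1-r\nu)\,\mathcal E\,h_{r+1,l}+(1-\zeta)\,\mathcal E\,h_{r,l+1}\big]\;,
\qquad h_{r,l}(0)=f_0^{\otimes(r+l)}\;,
\end{equation}
with the internal and external interaction operators
\begin{equation}
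\mathcal Ih=-\sum_i\sum_{j\le r}F(q_i-q_j)\cdot D_ih\;,\qquad
\mathcal Eh=-\sum_i\int F(q_i-q')\cdot D_ih\;\d x'\d p'\;.
\end{equation}
Here $i$ runs over all $r+l$ points, and the primed point is the added one. At $\zeta=1$ and $l=0$, this is the BBGKY hierarchy.

Test (\ref{hier}) against a function with bounded derivatives of all orders, and iterate it $m+1$ times. At fixed $t$ the last term is $O(g^{m+1})$. In the other terms the derivatives can be moved onto the smooth initial data. The formal iteration of (\ref{hier}) thus yields the true Taylor coefficients in $g$. At $\zeta=1$ it reproduces the terms defined by (\ref{bbgky}).

\subsection{Perturbative approach}\label{sec:pert}

Split the factor $1-\zeta$ in (\ref{hier}) into its two terms, so that each step offers four choices. The coefficient of $g^m$ in $h_{s,0}(t)$ is then a sum of $4^m$ words. Each word is a time-ordered integral of $m$ operators, applied to a product of at most $s+m$ factors $f_0$.

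Let $f_s^{(m,k)}$ be the coefficient of $g^m\zeta^k$, written in the variables $(q,p)$. It vanishes for $k>m$ and is a polynomial in $\nu$ of degree at most $k$. We allow $\nu$ to be complex in this polynomial. At $\nu=1/N$, words that involve more than $N$ particles drop out because of the factor $1-r\nu$, and
\[
f_s^{(m)}=g^m\sum_{k\le m}f_s^{(m,k)}\;.
\]

The second and third properties of the norm bound the two operators. For $\mathcal E$, we integrate the factor $W(q_i-q')\,w(x',p')$ by means of (\ref{dispersion}). This gives
\begin{equation}\label{opbounds}
\norm{\mathcal Ih}_{\sigma,\tau}\le\frac{C\,r\,(1+\tau)}{\delta}\norm h_{\sigma+\delta,\tau}\;,\qquad
\norm{\mathcal Eh}_{\sigma,\tau}\le\frac{C\,(1+\tau)^{1-\gamma}}{\delta}\norm h_{\sigma+\delta,\tau}\;.
\end{equation}
Every step that raises $r$ carries a factor $\zeta$. Hence $r\le s+k$ throughout a word of degree $k$ in $\zeta$, \emph{however long the word is}. Including its coefficient, each step of such a word costs at most $b(\tau)/\delta$, where
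\[
b(\tau)=C\big[(1+\tau)^{1-\gamma}+(s+k)\,|\nu|\,(1+\tau)\big]\;.
\]
We choose $\delta=\sigma_0/m$. Inner operators act at earlier times, and the norm does not increase with time, so the estimates can be composed. Time ordering gives the factor $(\int_0^tb)^m/m!$, and $\delta^{-m}/m!\le(\e/\sigma_0)^m$. We arrive at
\begin{equation}\label{coeff}
\big|f_s^{(m,k)}(t)\big|\le C^s\Big[C\big(\vartheta+(s+k)\,|\nu|\,T^2\big)\Big]^m\prod_{i\le s}w(q_i-tp_i,p_i)\;.
\end{equation}

Write $\varphi_{m,k}(\nu)=\int\varphi\,f_s^{(m,k)}(t)$, and introduce
\begin{equation}\label{eps}
\varepsilon_n=|g|\left(\vartheta+\frac{(s+n)\,T^2}{N}\right)\;.
\end{equation}
Since $w$ is integrable, (\ref{coeff}) gives at $\nu=1/N$
\begin{equation}\label{terms}
|g^m\varphi_{m,k}|\le C^s\sup|\varphi|\,(C\varepsilon_k)^m\;,\qquad
\big|\ave\varphi^{(m)}\big|\le C^s\sup|\varphi|\,(C\varepsilon_m)^m\;,
\end{equation}
where the supremum is over real arguments. At fixed $k$, the series in $g$ thus converges if $\varepsilon_k\le c$. It is the Taylor series of $\ave{\Phi_k}$, which is analytic for all real $g$. The identity theorem gives
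\begin{equation}\label{Phik}
\ave{\Phi_k}=\sum_{m\ge k}g^m\varphi_{m,k}(1/N)\qquad\text{if }\varepsilon_k\le c\;.
\end{equation}

For $k=0$ there is no dependence on $\nu$. We may then set $\nu=0$ in (\ref{coeff}), and (\ref{Phik}) requires only $|g|\vartheta\le c$. Take $s=1$ and plane waves for $\varphi$. This identifies the Vlasov solution $\bar f$ with the sum of its series, so that $\bar f(\tau)\le Cw(q-\tau p,p)$ for all $\tau\le t$. By (\ref{dispersion}), its spatial density $\bar\rho$ satisfies
\begin{equation}\label{vlasov}
\bar\rho(\tau)\le C(1+\tau)^{-3}\;,\qquad W*\bar\rho(\tau)\le C(1+\tau)^{-\gamma}\qquad\text{if }|g|\vartheta\le c\;.
\end{equation}

\subsection{Time evolution of the deviation from the mean field}

We now estimate the remainder of the series (\ref{Phi}) for each realisation of the initial conditions, assuming $|g|\vartheta\le c$. The points $\bar Q(\tau,z_j)$ are independent, with density $\bar\rho(\tau)$. We measure their fluctuations by
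\begin{equation}\label{eta}
\eta(\tau)=\sum_{K}\,\sup_q\left|\int K\big(q-\bar Q(\tau,z')\big)\,(\mu-f_0)(\d z')\right|\;,\qquad
\Lambda=T\int_0^t\eta(\tau)\,\d\tau\;,
\end{equation}
where $K$ runs over $W$ and the three components of $F$. We prove in the Appendix that, for every $n\ge1$,
\begin{equation}\label{moments}
\ave{\Lambda^n}^{1/n}\le C\left(1+\frac{nT^2}{N}\right)\;.
\end{equation}

Let $\zeta$ be complex. Put $Y=Q-\bar Q$ and $\Delta=\bar Q(\tau,z)-\bar Q(\tau,z')$. Equation (\ref{flow}) becomes
\begin{equation}\label{Y}
\ddot Y(z)=g\int\big[F(\Delta+Y(z)-Y(z'))-F(\Delta)\big]\,\mu_\zeta(\d z')
+g\zeta\int F(\Delta)\,(\mu-f_0)(\d z')\;,
\end{equation}
with vanishing initial data. The last term is at most $|g\zeta|\,\eta(\tau)$. For the first term, note that
\[
|\mu_\zeta|\le(1+2|\zeta|)f_0+|\zeta|(\mu-f_0)\;.
\]
By (\ref{lipschitz}) and (\ref{vlasov}), on the set $\sup_z|Y|\le a/4$ this term is Lipschitz in $Y$, in the supremum norm over $z$, with constant
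\[
L(\tau)=C|g|\big[(1+|\zeta|)(1+\tau)^{-\gamma}+|\zeta|\,\eta(\tau)\big]\;.
\]
Choose $c$ small enough and suppose that
\begin{equation}
|\zeta|\le\zeta_0:=\frac{c}{|g|(\vartheta+\Lambda)}\;.
\end{equation}
Then
\[
\int_0^t\tau L(\tau)\,\d\tau\le\frac12\;,\qquad |g\zeta|\int_0^t\eta(\tau)\,\d\tau\le\frac a{8T}\;.
\]
Integrating (\ref{Y}) twice therefore defines a contraction, in the norm $\sup_{\tau,z}|Y|/\tau$, on the ball of radius $a/(4T)$. Its fixed point satisfies $|Y|\le a/4$ and $|\dot Y|\le a/(4T)$. It is a uniform limit of functions holomorphic in $\zeta$. Consequently $\Phi$ is holomorphic and bounded by $\norm\varphi$ in the disc $|\zeta|<\zeta_0$, and
\[
|\Phi_k|\le\norm\varphi\,\zeta_0^{-k}\;.
\]

If $\zeta_0\ge2$, we sum the tail of the series at $\zeta=1$. If $\zeta_0<2$, we use instead $|\Phi(1)|\le\norm\varphi$, which holds because the true trajectories are real, together with $\zeta_0^{-k}\le2^{-k}(2/\zeta_0)^n$ for $k<n$. In both cases
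\[
\Big|\Phi(1)-\sum_{k<n}\Phi_k\Big|\le3\norm\varphi\,(2/\zeta_0)^n\;.
\]
No realisation has been excluded. Averaging with (\ref{moments}) gives
\begin{equation}\label{zetarem}
\Big|\ave\varphi-\sum_{k<n}\ave{\Phi_k}\Big|\le3\norm\varphi\,(C\varepsilon_n)^n\qquad\text{if }|g|\vartheta\le c\;.
\end{equation}

\subsection{Truncation criterion}\label{sec:trunc}

We can now combine the two expansions. Suppose first that $\varepsilon_n\le c$, so that (\ref{zetarem}) holds and (\ref{Phik}) applies to all $k<n$. A term of order $m<n$ in $g$ has degree $k\le m<n$ in $\zeta$. All these terms are therefore contained in $\sum_{k<n}\ave{\Phi_k}$, and
\begin{equation}
R_n=\Big(\ave\varphi-\sum_{k<n}\ave{\Phi_k}\Big)+\sum_{k<n}\sum_{m\ge n}g^m\varphi_{m,k}\;.
\end{equation}
The first part is bounded by (\ref{zetarem}). By (\ref{terms}), the second is at most $2nC^s\norm\varphi(C\varepsilon_n)^n$, and the factor $2n$ can be absorbed in $C^n$.

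If instead $\varepsilon_n>c$, we add $|\ave\varphi|\le\norm\varphi$ to the bounds (\ref{terms}) on the first $n$ terms. The sum is again at most $C^s\norm\varphi(C\varepsilon_n)^n$, with a larger $C$. This proves the following.

\begin{result}\label{res1}
Under assumption (\ref{assumption}), for all $N\ge s\ge1$, $n\ge1$, $t\ge0$ and real $g$,
\begin{equation}\label{main}
|R_n|\le C^s\norm\varphi\left[C|g|\left(\vartheta+\frac{(s+n)(1+t)^2}{N}\right)\right]^n\;.
\end{equation}
\end{result}

The bound suggests where to stop. Assume $|g|\vartheta\le c$, and set
\begin{equation}\label{nstar}
\kappa=\frac{|g|T^2}{N}\;,\qquad n_*=\lfloor c_*/\kappa\rfloor-s\;,
\end{equation}
where $c_*$ is a sufficiently small constant. For $n\le n_*$, the square bracket in (\ref{main}) is then at most $1/\e$. If $n_*\ge1$, we obtain
\begin{equation}\label{optimal}
|R_{n_*}|\le C^s\norm\varphi\,\exp\left\{-\frac{c_*N}{|g|(1+t)^2}\right\}\;.
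\end{equation}
For short-range forces the smallness required of $g$ is independent of $N$ and $t$, and the error tends to zero whenever $t=o(\sqrt N)$. For softened gravity the same holds as long as $|g|\log(\e+t)\le c$.

We add two remarks. First, non-vanishing words have $r\le N$, and $\Lambda\le CT^2$ for every realisation. The same proof thus allows $s+n$ in (\ref{main}) to be replaced by $\min(s+n,N)$. In particular, the series converges to the exact expectation value if $|g|T^2\le c$.

Second, analyticity of the observable is needed only for the exponential rate. Let $\varphi$ have bounded derivatives up to order $d$. A smooth cutoff of its Fourier transform at wave number $\Omega\ge1$ changes it by at most $C_{d,s}\Omega^{-d}\norm\varphi_{C^d}$, and gives an observable of norm at most $C_s\e^{C_s\Omega}\sup|\varphi|$. By (\ref{terms}), $|R_{n_*}|\le C^s\sup|\varphi|$ for every bounded observable. Choosing $\Omega$ as a small multiple of $n_*$ gives $|R_{n_*}|\le C_{d,s}\,n_*^{-d}\norm\varphi_{C^d}$.

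\subsection{Expansion in the inverse particle number}\label{sec:bogo}

The same estimates control the conventional expansion about the Vlasov solution. We continue to assume $|g|\vartheta\le c$. By (\ref{coeff}), the series
\[
P_k(\nu)=\sum_{m\ge k}g^m\varphi_{m,k}(\nu)
\]
converges uniformly on a complex disc, where it satisfies
\begin{equation}\label{Pk}
|P_k(\nu)|\le C^s\norm\varphi\,2^{-k}\qquad\text{for }|\nu|\le\nu_k:=\frac{c}{|g|(s+k)T^2}\;.
\end{equation}
Its sum is a polynomial of degree at most $k$, with coefficients independent of $N$.

This polynomial vanishes to order at least $k/2$ at $\nu=0$. To see this, iterate (\ref{flow}). The coefficient of $g^m$ in $\Phi$ is the integral of a bounded kernel against $m$ copies of $\mu_\zeta$. The kernel depends on $z_1,\dots,z_s$ but not on $N$. The coefficient of $\zeta^k$ thus contains $k$ factors
\[
\mu-f_0=\frac1N\sum_j(\delta_{z_j}-f_0)\;.
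\]
A term averages to zero if some index $j>s$ occurs exactly once. Only $O(N^{k/2})$ choices of indices remain, so $\varphi_{m,k}(1/N)=O(N^{-k/2})$ as $N\to\infty$. Since $\varphi_{m,k}$ is a polynomial, the claim follows.

Only $j\le k\le2j$ can therefore contribute to the power $\nu^j$. We define
\begin{equation}
B_j=\sum_{k=j}^{2j}\,[\nu^j]P_k\;,
\end{equation}
where $[\nu^j]$ extracts a coefficient. The $B_j$ are independent of $N$, and $B_0=\int\varphi\,\bar f(t)^{\otimes s}$. Cauchy's inequality and (\ref{Pk}) give
\begin{equation}\label{Bj}
|B_j|\,N^{-j}\le C^s\norm\varphi\,\big[C(s+2j)\kappa\big]^j\;.
\end{equation}

Fix $J\ge1$. We may take $c_*$ in (\ref{nstar}) so small that $1/N\le\nu_k/2$ for all $k\le n_*$. Suppose first that $n_*\ge2J$. By (\ref{Phik}) and (\ref{zetarem}), $\ave\varphi$ differs from $\sum_{k<n_*}P_k(1/N)$ by at most
\[
C^s\norm\varphi\,\e^{-c_*/\kappa}\le C^s\norm\varphi\,(J\kappa/c_*)^J\;.
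\]
The terms of degree less than $J$ in that sum are exactly $\sum_{j<J}B_jN^{-j}$. By (\ref{Pk}), the remaining terms add up to at most
\[
\sum_{k<n_*}2C^s\norm\varphi\,2^{-k}(N\nu_k)^{-J}
\le C^s\norm\varphi\,(C\kappa)^J\sum_{k\ge0}2^{-k}(s+k)^J
\le C^s\norm\varphi\,\big[C(s+J)\kappa\big]^J\;.
\]
If instead $n_*<2J$, then $(s+J)\kappa>c_*/2$. The same bound on the error then follows directly from (\ref{Bj}) and $|\ave\varphi|\le\norm\varphi$. We have shown the following.

\begin{result}\label{res2}
Under assumption (\ref{assumption}), if $|g|\vartheta\le c$, then for all $N\ge s\ge1$ and $J\ge1$,
\begin{equation}\label{bogo}
\Big|\ave\varphi-\sum_{j<J}\frac{B_j}{N^j}\Big|\le C^s\norm\varphi\left[\frac{C|g|\,(s+J)(1+t)^2}{N}\right]^J\;.
\end{equation}
\end{result}

The case $J=1$ is propagation of chaos, and the higher $B_j$ are Bogoliubov's corrections to the mean field. For short-range forces, (\ref{bogo}) justifies all of them for $t\ll\sqrt N$. Choosing $J$ as a small multiple of $1/\kappa$ again makes the error exponentially small in $1/\kappa$.

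\subsection{Breakdown of the truncation}\label{sec:break}

It remains to show that the restriction on time is not an artefact of the estimates. We return to the Gaussian cloud (\ref{gauss}) and the observable $\varphi=\psi(q_1-q_2)$, now with all $N$ particles present. Here $\vartheta=1$.

At $\zeta=1$ there are no tracers, and the words consist of the steps $\nu\mathcal I$ and $(1-r\nu)\mathcal E$. The word without any $\mathcal E$ is the corresponding term for the isolated pair (\ref{pair}).

Every other word of length $m$ has at most $m-1$ internal steps. By (\ref{opbounds}), after integration over time an internal step costs $C_mT^2/N$ and an external step costs $C_m$. Moreover, by (\ref{dispersion}), integrating $\psi(q_1-q_2)$ against the two weights in (\ref{coeff}) gives at most $CT^{-3}$. These words therefore contribute at most
\[
C_m|g|^m\,T^{-3}\,(1+T^2/N)^{m-1}\;.
\]
Relative to $t^{-3}\lambda^m$, this tends to zero as $t^2/N\to\infty$. Together with Sec.~\ref{sec:example}, this gives the first statement below. The second follows because $0\le\ave\varphi\le1$, while the term of order $m$ dominates all lower ones if $c_m\ne0$.

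\begin{result}\label{res3}
For the Gaussian cloud, at fixed $g\ne0$ and $m$,
\begin{equation}\label{lower}
\ave\varphi^{(m)}=\frac1{t^3}\left(\frac{2gt^2}{N}\right)^m\big[c_m+o(1)\big]
\qquad\text{as }t^2/N\to\infty\;,
\end{equation}
and infinitely many $c_m$ are non-zero. If $t\ge N^{1/2+\delta}$ for some $\delta>0$, then $|R_{m+1}|\to\infty$ as $N\to\infty$ for every $m$ with $c_m\ne0$ and $\delta(2m-3)>3/2$.
\end{result}

The expansion in $1/N$ meets the same obstruction. In $B_j$, the lowest order in $g$ is $g^j$. The word with $j$ internal steps contributes $t^{-3}(2gt^2)^j[c_j+o(1)]$ as $t\to\infty$, and the other words of this order are $O(t^{2j-5})$. For the higher orders, apply Cauchy's inequality on $|\nu|=T^{-2}$ to (\ref{coeff}), with $k\le2j$. For sufficiently small $|g|$, depending on $j$, they sum to at most $C_j|g|^{j+1}t^{2j-3}$. Hence, if $c_j\ne0$ and $|g|$ is small enough, $|B_j|$ is bounded below by a positive multiple of $t^{2j-3}$ at large $t$. For $t\ge N^{1/2+\delta}$ and $\delta(2j-3)>3/2$, the term $B_jN^{-j}$ then diverges as well.

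\section{Conclusion}

For a dispersing cloud of classical particles, we have turned the truncation criterion of \cite{Viermann} into a quantitative statement. Each additional order of perturbation theory, and hence each additional level of the BBGKY hierarchy, contributes a factor $C|g|(\vartheta+(s+n)(1+t)^2/N)$ to the error bound (\ref{main}). The first part of this factor comes from the mean field and stays bounded for short-range forces because the cloud dilutes. The second comes from repeated interactions among the same particles. At weak coupling, their balance allows the exponential accuracy (\ref{optimal}).

The same construction justifies all of Bogoliubov's corrections for $t\ll\sqrt N$, with explicit dependence on the order. This is to be compared with the logarithmic times of the general theory \cite{Duerinckx}. Equation (\ref{lower}) shows that the exponent $1/2$ is optimal for truncations of arbitrary order. Going beyond it requires treating slow pairs non-perturbatively.

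The longer time scale has a price. We need analytic data, independent initial conditions, an unbounded domain and weak coupling, so our results do not contain those for general smooth or singular forces on short times. They say nothing about confined or homogeneous systems, including the cosmological applications of the field theory. We have also not shown that the series diverges at fixed $N$, nor that the exponent in (\ref{optimal}) is the best possible.

\appendix

\section{Fluctuations of the mean force}

We prove (\ref{moments}), assuming (\ref{vlasov}). The function $W(\xi)=(1+\xi\cdot\xi)^{-\gamma/2}$ is holomorphic in the strip, because there $\Re(1+\xi\cdot\xi)\ge(1+|\Re\xi|^2)/4$. After division by a constant, each kernel $K$ in (\ref{eta}) is thus holomorphic in the strip, real at real arguments, and bounded by $W(\Re\xi)/2$. Fix $\tau$ and put
\[
U(\xi)=\Re\sum_j\big[K(\xi-\bar Q(\tau,z_j))-K*\bar\rho\,(\xi)\big]\;,\qquad
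S=\sup_{q\in\mathbb R^3}|U(q)|\;.
\]
The summands are independent and centred, and their modulus is at most one. Their variance is at most $M(\xi)=W^2*\bar\rho\,(\Re\xi)$. Since $W^2$ is integrable, (\ref{vlasov}) gives
\[
M\le M_*:=C(1+\tau)^{-3}\;,\qquad\int_{\text{strip}}M\le C\;.
\]

Let $\omega>0$ and $\chi=\e^\omega-1-\omega$. A centred variable $V$ with $|V|\le1$ satisfies $\ave{\e^{\pm\omega V}}\le1+\chi\ave{V^2}$, as in Bennett's inequality \cite{Bennett}. It follows that
\[
\ave{\cosh\omega U(\xi)}-1\le\e^{N\chi M(\xi)}-1\le N\chi\,M(\xi)\,\e^{N\chi M_*}\;.
\]
The function $U$ is harmonic in the strip, viewed as a subset of $\mathbb R^6$. The mean value property on balls of radius $a/2$ and Jensen's inequality give
\[
\cosh\omega S-1\le C\int_{\text{strip}}\big(\cosh\omega U-1\big)\;.
\]
Taking the average, we find
\begin{equation}
\ave{\e^{\omega S}}\le\mathcal M:=2+CN\chi\,\e^{N\chi M_*}\;.
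\end{equation}
The probability that $\omega S$ exceeds $\log\mathcal M+u$ is thus at most $\e^{-u}$. Since $(n!)^{1/n}\le n$, this implies
\begin{equation}\label{Smom}
\ave{S^n}^{1/n}\le\frac{n+\log\mathcal M}{\omega}
\le\frac{n+C+\log(1+N\chi)+N\chi M_*}{\omega}\;.
\end{equation}

For $\tau\le N^{2/5}$, choose $\omega=\min\{1,(n/(NM_*))^{1/2}\}$. Then $\chi\le\omega^2$ and $N\chi M_*\le n$. With $\ell=\log(\e+\tau)$, the numerator in (\ref{Smom}) is at most $C(n+\ell)$, and
\[
\ave{S^n}^{1/n}\le C\big(n+\ell+\ell\sqrt{nNM_*}\big)
\le C\big(n+\sqrt{nN}\,(1+\tau)^{-9/8}\big)\;.
\]
In the last step we used $\ell\sqrt{M_*}\le C(1+\tau)^{-9/8}$, and $\ell\,(1+\tau)^{9/8}\le C\sqrt N$ in this range of $\tau$.

For $\tau>N^{2/5}$, choose $\omega=1+\frac15\log N$. Then $N\chi M_*\le C$ and $\log(1+N\chi)\le C\omega$, so that $\ave{S^n}^{1/n}\le Cn$.

We divide by $N$ and sum over the four kernels. For all $\tau\le t$, this yields
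\begin{equation}
\ave{\eta(\tau)^n}^{1/n}\le C\left(\sqrt{\frac nN}\,(1+\tau)^{-9/8}+\frac nN\right)\;.
\end{equation}
The first term is integrable in time. Minkowski's inequality finally gives
\[
\ave{\Lambda^n}^{1/n}\le C\left(\sqrt{\frac{nT^2}{N}}+\frac{nT^2}{N}\right)\;,
\]
which implies (\ref{moments}).

\end{document}
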